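\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

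\title{Limits of convergent sequences in discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thom proved that a finitely generated group which is not virtually abelian contains non-trivial elements that tend to the identity uniformly in the unitary representations of each fixed dimension. We extend this theorem to all discrete groups and to all limits. Such elements exist if and only if the group does not embed into a power of a monomial group. A continuous pointwise limit of group elements on the space of $n$-dimensional unitary representations is a uniform limit if and only if it is homotopic, through such maps, to a group element. As a consequence, we determine the limits of word images and word measures in compact simple Lie groups, and we show that the closure of a discrete group in its Chu dual contains the identity component.
\end{abstract}

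\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a discrete group, and let $X_n=\Hom(G,U(n))$, a compact space in the topology of pointwise convergence. Each $g\in G$ defines a continuous map $\hat g\colon X_n\to U(n)$ by $\hat g(\rho)=\rho(g)$. A sequence $(g_k)$ in $G$ is \emph{strongly Bohr convergent} if the maps $\hat g_k$ converge uniformly on $X_n$ for every $n$. It is \emph{strongly Bohr null} if all these limits equal $1$, and \emph{Bohr null} if $\hat g_k\to1$ pointwise on every $X_n$. By the Peter--Weyl theorem, the last condition means convergence to $1$ under every homomorphism into a compact group.

Thom \cite[Theorem 1.1]{Thom} showed that a finitely generated group has a strongly Bohr null sequence of non-trivial elements if and only if it is not virtually abelian. Here we drop finite generation, and we determine which maps other than the constant $1$ occur as limits.

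Call $f\colon X_n\to U(n)$ \emph{admissible} if it is continuous and lies in the closure of $\{\hat g\mid g\in G\}$ for pointwise convergence. Uniform limits of group elements are clearly admissible. For a finite-dimensional unitary representation $\rho$, we write $H(\rho)$ for the closure of $\rho(G)$, we write $S(\rho)=[H(\rho)^\circ,H(\rho)^\circ]$ for its semisimple part, and $\fs(\rho)$ for the Lie algebra of $S(\rho)$. Let $\T\wr S_m\subset U(m)$ be the group of unitary monomial matrices.

\begin{theorem}\label{main}
Let $G$ be an arbitrary discrete group.
\begin{enumerate}[\rm(1)]
\item There is a strongly Bohr null sequence of non-trivial elements if and only if, for every $m$, the group $G$ does not embed into a Cartesian power of $\T\wr S_m$.
\item A map $f\colon X_n\to U(n)$ is the uniform limit of a sequence $(\hat g_k)$ if and only if it is homotopic through admissible maps to $\hat g$ for some $g\in G$. Moreover, there is $\varepsilon(n)>0$, independent of $G$, such that every admissible map at uniform distance less than $\varepsilon(n)$ from some $\hat g$ is such a limit.
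\item For every $\rho\in X_n$ and every $s\in S(\rho)$, there is a strongly Bohr convergent sequence $(g_k)$ with $\rho(g_k)\to s$.
\end{enumerate}
\end{theorem}

A finitely generated group has finitely many homomorphisms to $S_m$, so for such a group (1) is Thom's theorem. In general the two conditions differ, as $\bigoplus_\N S_3$ shows. Part (1) follows quickly from results in \cite{Thom}; the main work lies in (2) and (3). The homotopy condition in (2) cannot be omitted, see Proposition \ref{notdense}.

For the free group $\F_d$ we have $X_n=U(n)^d$, and the maps $\hat w$ are the word maps. Thom deduced that the image of a non-trivial word map can lie in an arbitrarily small neighbourhood of $1$. Our method describes all limits of word images. It does the same for \emph{word measures}, the push-forwards of Haar measure under word maps.

\begin{corollary}\label{words}
Let $K$ be a compact connected Lie group with simple Lie algebra, which is simply connected or has trivial centre. Let $d\ge2$ and let $w$ range over $\F_d$.
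\begin{enumerate}[\rm(1)]
\item The Hausdorff limits of the sets $w(K^d)$ are exactly the closed, connected, $\Aut(K)$-invariant subsets of $K$ that contain $1$.
\item The weak limits of word measures are exactly the $\Aut(K)$-invariant probability measures on $K$.
\item If the centre is trivial, a Borel map $K^d\to K$ is an almost everywhere limit of a sequence of word maps if and only if it commutes almost everywhere with each automorphism of $K$.
\end{enumerate}
\end{corollary}

Part (1) is a compact analogue of Lubotzky's description of word images in finite simple groups \cite{Lub}. Bohr null sequences in finitely generated groups without free subgroups were first constructed by Hern\'andez \cite{Her}, and Hern\'andez and Wu \cite{HW} studied Bohr convergence and Chu duality for various infinitely generated groups. We show in Theorem \ref{borel} that, in contrast to Theorem \ref{main}(1), no Borel condition characterizes the countable groups with a non-trivial Bohr null sequence. Another line of work concerns the rate of convergence in terms of word length, see \cite{ET,Elk} and, for $SO(3)$, \cite{Yeh}. We do not improve those rates.

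We use the following three facts from \cite{Thom} (Corollary 3.3, Proposition 2.3 and Lemma 1.3 in the arXiv version). Throughout, $\|\cdot\|$ is the operator norm and $[g,h]=ghg^{-1}h^{-1}$.
\begin{enumerate}[(T1)]
\item For all $n$ and $\varepsilon>0$ there is $W\in\F_2\setminus\{e\}$ with $\|W(u,v)-1\|\le\varepsilon$ for all $u,v\in U(n)$.
\item There is $J(n)$ such that every subgroup of $U(n)$ without non-abelian free subgroups has an abelian normal subgroup of index at most $J(n)$.
\item For a sequence of non-trivial elements $g_k$ of a discrete abelian group, there is a character $\chi$ with $\chi(g_k)\not\to1$.
\end{enumerate}

Section \ref{nofree} treats existence of null sequences. In Section \ref{free} we turn the words of (T1) into one-parameter subgroups and prove a Stone--Weierstrass theorem for groups. In Section \ref{small} we show that it applies to every admissible map close to $1$. Word maps and Chu duality are the subject of the last two sections.

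One implication in Theorem \ref{main}(1) can be settled at once. Suppose that $G$ embeds into a power of $\T\wr S_m$, and let $g\ne e$. Choose a factor in which $g$ is non-trivial. If its image is not diagonal, it has distance at least $\sqrt2$ from $1$. If it is diagonal, the same holds after we apply the endomorphism of $\T\wr S_m$ that raises the non-zero entries to a suitable power. Thus
\begin{equation}\label{gap}
\sup_{\rho\in X_m}\|\rho(g)-1\|\ge\sqrt2\qquad\text{for all }g\ne e,
\end{equation}
and no sequence of non-trivial elements is strongly Bohr null.

\section{Groups without free subgroups}\label{nofree}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Assume that no sequence of non-trivial elements is strongly Bohr null. Adding trivial summands embeds $X_n$ into $X_{n+1}$. Hence there are $n$ and $\delta>0$ with $\sup_{\rho\in X_n}\|\rho(g)-1\|\ge\delta$ for all $g\neq e$. By (T1), $G$ has no non-abelian free subgroup, and so neither has any quotient of $G$. By (T2), each $\rho(G)$ with $\rho\in X_n$ has an abelian normal subgroup of index at most $J(n)$. The representations induced from the characters of this subgroup are monomial of degree at most $J(n)$, and they separate the points of $\rho(G)$. Since $X_n$ separates the points of $G$, the group $G$ embeds into a power of $\T\wr S_{J(n)}$. The converse is \eqref{gap}.
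\end{proof}

We now show that pointwise convergence admits no comparable criterion. Countable groups are parametrized, as usual, by the compact space of normal subgroups of the free group of countable rank. The result is in the spirit of Kurka's work on the Schur property of Banach spaces \cite{Kur}.

For a bilinear map $B\colon U\times V\to W$ of $\F_3$-vector spaces (in this construction $\F_3$ is the field with three elements), let $G(B)$ be the set $U\times V\times W$ with the product
\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+B(a,b')).
\]
Then $[(a,0,0),(0,b,0)]=(0,0,B(a,b))$. The elements $(0,b,0)$ commute and have order dividing $3$, so they take at most $3^n$ values under any $\rho\in X_n$. Multiplication in $\F_3$ gives the Heisenberg group of order $27$.

\begin{theorem}\label{borel}
The set of countable groups that contain a Bohr null sequence of non-trivial elements is not Borel. No Borel condition characterizes them even among the subgroups of powers of the Heisenberg group of order $27$.
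\end{theorem}

\begin{proof}
Let $T$ be a tree of finite sequences of natural numbers, and write $s\prec t$ if $s$ is a proper initial segment of $t$. Put $E=\{(s,t)\in T^2\mid s\not\prec t\}$. Let $U=V=\F_3^{(T)}$ and $W=\F_3^{(E)}$ be the spaces of finitely supported functions, let $B(a,b)=(a_sb_t)_{(s,t)\in E}$, and set $G_T=G(B)$. This group is generated by $x_s=(\delta_s,0,0)$ and $y_s=(0,\delta_s,0)$. The homomorphisms $(a,b,c)\mapsto(a_s,b_t,c_{st})$ with $(s,t)\in E$ separate its points. Setting $x_s=y_s=e$ for $s\notin T$ makes $T\mapsto G_T$ continuous. The set of trees with an infinite branch is not Borel \cite[Theorem 27.1]{Kec}. It therefore suffices to show that $G_T$ has a Bohr null sequence of non-trivial elements exactly if $T$ has an infinite branch.

Let $s_1\prec s_2\prec\cdots$ be a branch, and put $g_k=[x_{s_k},y_{s_k}]\ne e$. For $k<l$ we have $[x_{s_k},y_{s_l}]=e$. So if $\rho\in X_n$ and $\rho(g_k)\ne1$, then $\rho(y_{s_k})\ne\rho(y_{s_l})$ for all $l>k$. This happens for at most $3^n$ indices $k$, and $(g_k)$ is Bohr null.

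Conversely, suppose that $T$ has no infinite branch and that $(g_k)$ is a Bohr null sequence of non-trivial elements. By (T3) for the quotient $U\times V$, we may assume that $g_k=(0,0,c^k)$. Pick $(s_k,t_k)\in E$ in the support of $c^k$. By Ramsey's theorem, we may assume that the truth values of $s_k\prec t_l$ and of $s_l\prec t_k$ do not depend on the pair $k<l$.

If $s_k\prec t_l$ for all $k<l$, then the $s_k$ are pairwise comparable. They are distinct because $s_l\not\prec t_l$, so they determine an infinite branch. If $s_l\prec t_k$ for all $k<l$, then the $s_l$ take finitely many values. Thus $s_k=s_l\prec t_k$ for some $k<l$, which contradicts $(s_k,t_k)\in E$. We conclude that $(s_k,t_l)\in E$ for all $k,l$.

Choose $\alpha\colon\{s_k\}_k\to\F_3$ and $\beta\colon\{t_k\}_k\to\F_3$ with independent uniform values. By what we have just shown,
\[
(a,b,c)\mapsto\Bigl(\sum_s\alpha_sa_s,\ \sum_t\beta_tb_t,\ \sum_{s,t}\alpha_s\beta_tc_{st}\Bigr)
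\]
is a homomorphism to the Heisenberg group. The last coordinate of the image of $g_k$ is a non-zero bilinear form in $(\alpha,\beta)$, so it is non-zero with probability at least $4/9$. Hence, with probability at least $4/9$, infinitely many $g_k$ survive in this finite group. This is a contradiction.
\end{proof}

\section{Groups with free subgroups}\label{free}

In this section $X$ is any compact Hausdorff space and $G\to C(X,U(n))$, $g\mapsto\hat g$, is any homomorphism. We write $\rho_x(g)=\hat g(x)$, and we let $\Gamma$ be the uniform closure of the image of $G$. A continuous map $\xi\colon X\to\fu(n)$ is called \emph{compatible} if
\[
\xi(x)\oplus\xi(y)\in\fs(\rho_x\oplus\rho_y)\qquad\text{for all }x,y\in X.
\]
Taking $x=y$ gives $\xi(x)\in\fs(\rho_x)$. We prove the following Stone--Weierstrass theorem.

\begin{theorem}\label{sw}
If $\xi$ is compatible, then $\exp(\xi)\in\Gamma$.
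\end{theorem}

We give $\fu(n)$ the Hilbert--Schmidt inner product, with norm $|\cdot|$, and $\log$ denotes the principal logarithm. Set
\[
\fg=\{\xi\in C(X,\fu(n))\mid \exp(t\xi)\in\Gamma\text{ for all }t\in\R\}.
\]
By the Lie product formula, $\fg$ is a closed real subspace. It is invariant under conjugation by $\Gamma$. Differentiating $\Ad(\exp t\xi)\eta$ shows that it is a Lie algebra.

The first difficulty is to find any non-zero element of $\fg$. We extract approximate square roots repeatedly, using integer polynomials that approximate the constant $1/2$. Such polynomials are classical, see \cite{Fer}, and the rescaled limit is modelled on Koenigs' linearization.

\begin{lemma}\label{roots}
There is a continuous function $\Phi\colon[0,\frac14]\to[0,1]$, positive on $(0,\frac14]$, with the following property. Let $w,y\in\Gamma$, where $\|w-1\|\le\frac14$ and $y=\exp\eta$ for a continuous $\eta$ with $|\eta|\le\frac1{4000}$ on $X$. Put $q=2-\Ad w-\Ad w^{-1}$. Then there is $\xi\in\fg$ with
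\[
|\xi(x)-\Phi(q(x))\eta(x)|\le4000\,|\eta(x)|^2\qquad\text{for all }x\in X.
\]
\end{lemma}

\begin{proof}
At each point, $q=(\Ad w-1)^*(\Ad w-1)$ is self-adjoint with spectrum in $[0,\frac14]$. We need an elementary estimate. If $\eta_i\in\fu(n)$ and $s=\sum_i|\eta_i|\le\frac14$, then
\begin{equation}\label{bch}
\Bigl|\log\prod_i\exp\eta_i-\sum_i\eta_i\Bigr|\le(e^s-1-s)+\frac{(e^s-1)^2}{2(2-e^s)}\le2s^2.
\end{equation}
This follows from the power series, since $|\cdot|$ is submultiplicative.

For $k\ge0$ put $j_k=1+\lfloor k/10\rfloor$ and $\tau_k(s)=1-(1-2s)^{j_k}$. The polynomial $\frac12\tau_k$ has integer coefficients. Since $1-2(2-z-z^{-1})=2z-3+2z^{-1}$, we can write
\[
\tfrac12\tau_k(2-z-z^{-1})=\sum_in_{k,i}z^i,\qquad n_{k,i}\in\Z,\qquad\sum_i|n_{k,i}|\le7^{j_k}\le7^{1+k/10}.
\]
Define elements of $\Gamma$ by $y_0=y$ and
\[
y_{k+1}=\prod_i\bigl(w^iy_kw^{-i}\bigr)^{n_{k,i}},
\]
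with the factors in any fixed order. We claim that $\xi_k=2^k\log y_k$ is defined and satisfies $|\xi_k|\le2|\eta|$ pointwise. Suppose that this holds up to the index $k$. Then \eqref{bch} applies to $y_{k+1}$ with $s\le7^{1+k/10}2^{1-k}|\eta|\le\frac14$. As $7^{1/5}<\frac32$, it gives
\[
\xi_{k+1}=\tau_k(q)\xi_k+e_k,\qquad|e_k|\le784\,(3/4)^k|\eta|^2 .
\]
On $[0,\frac14]$ we have $0\le\tau_k\le1$. Therefore $|\xi_{k+1}|\le|\eta|+3136|\eta|^2\le2|\eta|$, which proves the claim.

For each $l$, the product $\Phi_l=\prod_{k\ge l}\tau_k$ converges uniformly on $[0,\frac14]$. Indeed, for $\sigma>0$ it converges uniformly to a positive function on $[\sigma,\frac14]$, because $\sum_k(1-2\sigma)^{j_k}<\infty$. On $[0,\sigma]$ all partial products lie between $0$ and $\tau_l(\sigma)$, which tends to $0$ with $\sigma$. Solving the recursion, we find that $\xi_k$ converges uniformly on $X$ to
\[
\xi=\Phi_0(q)\eta+\sum_{l\ge0}\Phi_{l+1}(q)e_l .
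\]
This gives the estimate with $\Phi=\Phi_0$. Finally, $y_k^{\lfloor2^kt\rfloor}\to\exp(t\xi)$ uniformly for each $t\in\R$, so $\xi\in\fg$.
\end{proof}

For a space $\fm$ of maps on $X$, we write $\fm(x)=\{\xi(x)\mid\xi\in\fm\}$.

\begin{lemma}\label{span}
For every $x\in X$ we have $\fs(\rho_x)\subset\fg(x)$.
\end{lemma}

\begin{proof}
Let $H=H(\rho_x)$, with Lie algebra $\fh$. The subspace $\fg(x)\subset\fh$ is invariant under $H$, so it is an ideal. An ideal either contains a given simple ideal $\fk$ of $\fh$ or is orthogonal to it. We have to exclude the second case.

Take $W$ as in (T1) for $\varepsilon=1/(20000\sqrt n)$. The group $H^\circ$ maps onto the adjoint group of $\fk$. The latter contains $SU(2)$ or $SO(3)$, and hence a non-abelian free group. So there are $u,v\in H^\circ$ for which $\Ad W(u,v)$ is non-trivial on $\fk$. Since $H^\circ$ is open in $H$, we may take $u=\rho_x(g)$ and $v=\rho_x(h)$ with $g,h\in G$. Put $w=W(\hat g,\hat h)\in\Gamma$, and choose $\zeta\in\fk$ with $\zeta'=(\Ad w(x)-1)\zeta\ne0$.

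For small $t>0$ choose $z_t\in G$ with $\rho_x(z_t)=\exp(t\zeta)+O(t^2)$, and put $y_t=[w,\hat z_t]$. On all of $X$ we have $\|y_t-1\|\le2\varepsilon$, and so $|\log y_t|\le\pi\sqrt n\,\varepsilon\le\frac1{4000}$. At the point $x$ we have $\log y_t(x)=t\zeta'+O(t^2)$. Lemma \ref{roots} gives $\xi_t\in\fg$ with
\[
\xi_t(x)=t\,\Phi(q(x))\zeta'+O(t^2).
\]
The operator $q(x)$ preserves $\fk$, and $\zeta'$ is orthogonal to its kernel. Hence $\Phi(q(x))\zeta'$ is a non-zero element of $\fk$, and $\xi_t(x)$ is not orthogonal to $\fk$ for small $t$.
\end{proof}

To pass from single points to all of $X$, we use Kaplansky's Stone--Weierstrass theorem \cite{Kap} in the following form. \emph{Let $A\subset C(X,M_r(\C))$ be a closed unital $*$-subalgebra. If $F\in C(X,M_r(\C))$ agrees at every pair of points with some element of $A$, then $F\in A$.} (The $C^*$-algebra generated by $A$ and $F$ is of type I, and its irreducible representations factor through point evaluations. So $A$ is a rich subalgebra of it, and \cite[\S11.1]{Dix} applies.)

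\begin{lemma}\label{module}
Let $\fm\subset C(X,\fu(n))$ be a closed real Lie subalgebra which is invariant under conjugation by $G$ and satisfies $\fs(\rho_x)\subset\fm(x)$ for all $x$. Then $\fm$ contains every compatible $\xi$.
\end{lemma}

\begin{proof}
Let $A_0$ be the real span of the maps $\Ad\hat g\colon X\to\operatorname{End}(\fu(n))$. It is a unital $*$-algebra. For $x,y\in X$ we have $\exp(t\xi(x))\oplus\exp(t\xi(y))\in H(\rho_x\oplus\rho_y)$. Hence the pair of values of $\Ad\exp(t\xi)$ at $x$ and $y$ lies in the finite-dimensional space $\{(a(x),a(y))\mid a\in A_0\}$. By differentiation, the same holds for $\ad\xi$. Kaplansky's theorem, applied to the complexification, shows that $\ad\xi$ is a uniform limit of elements of $A_0$. These preserve $\fm$, so $[\xi,\fm]\subset\fm$.

To a finite family $(\alpha_i)$ in $\fm$ we attach the field of positive semidefinite operators $C=-\sum_i(\ad\alpha_i)^2$. We have $C\fm\subset\fm$, and $C\xi\in\fm$ by the first paragraph. Since $(1+C)^{-1}$ is a uniform limit of polynomials in $C$,
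\begin{equation}\label{resolvent}
\xi-(1+C)^{-1}\xi=(1+C)^{-1}C\xi\in\fm .
\end{equation}

Fix $\varepsilon>0$. Given $x$, choose the family so that the values $\alpha_i(x)$ span $\fs(\rho_x)$. Then $\ker C(x)$ is the centralizer of $\fs(\rho_x)$. It is orthogonal to $\fs(\rho_x)=[\fs(\rho_x),\fs(\rho_x)]$, and so to $\xi(x)$. After multiplying the $\alpha_i$ by a large constant, we have $\langle(1+C)^{-1}\xi,\xi\rangle<\varepsilon^2$ at $x$, and hence near $x$. Cover $X$ by finitely many such neighbourhoods, and join the corresponding families. This increases $C$ and decreases $(1+C)^{-1}$. For the resulting $C$ we get
\[
|(1+C)^{-1}\xi|^2\le\langle(1+C)^{-1}\xi,\xi\rangle<\varepsilon^2
\]
everywhere. By \eqref{resolvent}, $\xi$ lies within $\varepsilon$ of the closed space $\fm$.
\end{proof}

Theorem \ref{sw} follows from Lemma \ref{span} and Lemma \ref{module} with $\fm=\fg$.

\section{Maps close to the identity}\label{small}

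We return to $X=X_n$. Every $\rho\in X_n$ extends continuously to the Bohr compactification $bG$. By compactness of $bG$, an admissible map has the form $f(\rho)=\rho(\beta)$ for some $\beta\in bG$. The next proposition says that a small admissible map has no virtually abelian part. The idea is to twist $\rho$ by the powers of a cocycle.

\begin{proposition}\label{rigid}
For each $n$ there is $\varepsilon(n)\in(0,\frac12]$ with the following property. If $G$ is any discrete group and $f\colon X_n\to U(n)$ is admissible with $\sup\|f-1\|<\varepsilon(n)$, then $\log f$ is compatible.
\end{proposition}

\begin{proof}
Put $N=2n$. There are finitely many compact semisimple Lie algebras of dimension at most $N^2$, and each has finitely many representations of dimension $N$. So $U(N)$ has finitely many conjugacy classes of closed connected semisimple subgroups $S$. Choose $a\in\N$ and $\delta\in(0,1)$ such that, for each of them, $|\operatorname{Out}(S)|\le a$, and $\log s$ lies in the Lie algebra of $S$ whenever $s\in S$ and $\|s-1\|<\delta$. Put $b=aJ(N)^a$, and choose $\varepsilon=\varepsilon(n)\le\frac12$ with $\frac\pi2\,\varepsilon\,b^2N!<\delta$.

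Let $\rho_1,\rho_2\in X_n$ and $\rho=\rho_1\oplus\rho_2$. Put $H=H(\rho)$ and $S=S(\rho)$, and write $f(\rho_1)\oplus f(\rho_2)=\rho(\beta)=:h\in H$. We must show that $\log h\in\fs(\rho)$.

Let $D$ be the centralizer of $S$ in $H$. It is normal in $H$, and $[H:SD]\le a$. Its Lie algebra is the centre of the Lie algebra of $H$, so $D$ is virtually abelian. By (T2), it has an abelian normal subgroup of index at most $J(N)$. This subgroup is normalized by $SD$, so it has at most $a$ conjugates in $H$. Their intersection $A$ is an abelian normal subgroup of $H$ that commutes with $S$, and $[H:SA]\le b$.

Split each of the two summands of $\C^n\oplus\C^n$ into the joint eigenspaces of $A$. This gives a decomposition $\C^N=V_1\oplus\dots\oplus V_r$. Let $T\subset U(n)\times U(n)$ be the torus of unitaries that are scalar on each $V_i$. It contains $A$. The group $H$ permutes the $V_i$ and $S$ preserves each of them, so $H$ normalizes $T$ and $S$ centralizes it. Hence $M=HT$ is a compact subgroup of $U(n)\times U(n)$, and $M_0=ST$ is a closed normal subgroup of index $m\le b$.

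Let $\phi\colon M_0\to T$ be the homomorphism for which $\phi(x)$ acts on $V_i$ by the scalar $\det(x|_{V_i})$. It commutes with conjugation by $M$, and it is trivial on the perfect group $S$. If $t\in T$ and $\phi(t)=1$, then $t^{N!}=1$. Choose a section $\sigma\colon M/M_0\to M$, and form the transfer
\[
c(g)=\prod_{u\in M/M_0}\phi\bigl(g\,\sigma(u)\,\sigma(gu)^{-1}\bigr)\in T,\qquad g\in M.
\]
This map is continuous and equals $\phi^m$ on $M_0$. The identity
\[
gg'\sigma(u)\sigma(gg'u)^{-1}=g\bigl(g'\sigma(u)\sigma(g'u)^{-1}\bigr)g^{-1}\cdot g\,\sigma(g'u)\sigma(gg'u)^{-1}
\]
shows that $c(gg')=c(g)\cdot g\,c(g')g^{-1}$. Thus $\theta_k(g)=c(g)^kg$ defines a continuous homomorphism $M\to U(n)\times U(n)$ for every $k\in\Z$.

Both components of $\theta_k\circ\rho$ belong to $X_n$, and their values at $\beta$ are the components of $c(h)^kh$. By hypothesis, $\|c(h)^kh-1\|<\varepsilon$ for all $k$. Hence $\|c(h)^k-1\|<1$ for all $k$, which forces $c(h)=1$. The cocycle identity now gives $c(h^m)=1$. Write $h^m=st$ with $s\in S$ and $t\in T$. Then $\phi(t^m)=1$, so $t^{mN!}=1$, and $h^p\in S$ for $p=m^2N!$. Finally, $\|p\log h\|\le\frac\pi2\,\varepsilon\,b^2N!<\delta$. Therefore $p\log h=\log(h^p)\in\fs(\rho)$.
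\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The admissible maps form a group. It contains the uniform closure $\Gamma_n$ of the image of $G$ in $C(X_n,U(n))$. Let $f$ be admissible with $\sup\|f-\hat g\|<\varepsilon(n)$. By Proposition \ref{rigid}, the map $\xi=\log(f\hat g^{-1})$ is compatible. By Theorem \ref{sw}, the path $t\mapsto\exp(t\xi)\hat g$ from $\hat g$ to $f$ lies in $\Gamma_n$. This proves the second assertion. It also shows that every element of $\Gamma_n$ is homotopic through admissible maps to some $\hat g$.

Moreover, it shows that $\Gamma_n$ is open in the group of admissible maps. Since $\Gamma_n$ is also closed, a path of admissible maps that starts at some $\hat g$ stays in $\Gamma_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $\fg_n$ be the Lie algebra $\fg$ of Section \ref{free} for $X=X_n$. By Theorem \ref{sw} and Proposition \ref{rigid}, it consists exactly of the compatible maps. By Lemma \ref{span}, $\fg_n(\rho)=\fs(\rho)$ for all $\rho\in X_n$.

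The formula $\xi(\rho\oplus1)=(r_n\xi)(\rho)\oplus0$ defines a continuous homomorphism of Lie algebras $r_n\colon\fg_{n+1}\to\fg_n$. The closure of its image satisfies the hypotheses of Lemma \ref{module}, so the image is dense. By the Mittag-Leffler theorem \cite[Ch.~II, \S3.5]{Bou}, the inverse limit of a sequence of Banach spaces whose connecting maps have dense image projects densely to each term. Hence evaluation at $\rho$ maps $\varprojlim\fg_k$ onto a dense subspace of the finite-dimensional space $\fs(\rho)$, that is, onto $\fs(\rho)$.

Since $S(\rho)=\exp\fs(\rho)$, there is $(\xi_k)\in\varprojlim\fg_k$ with $\exp\xi_n(\rho)=s$. Choose $g_k\in G$ with $\|\hat g_k-\exp\xi_k\|<1/k$ on $X_k$. Then $\hat g_k\to\exp\xi_l$ uniformly on $X_l$ for every $l$.
\end{proof}

\section{Word maps}

Let $K$ and $d$ be as in Corollary \ref{words}. Write $\fk$ for the Lie algebra of $K$ and $Z$ for its centre. Our assumption on $K$ gives $\Aut(K)=\Aut(\fk)$. The compact group $\Lambda=Z^d\rtimes\Aut(K)$ acts on $K^d$ by $(z,\alpha)x=(z_i\alpha(x_i))_i$, and it acts on $K$ and $\fk$ through $\Aut(K)$.

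Let $\Omega\subset K^d$ be the set of tuples that generate a dense subgroup. For $d=2$ it is non-empty and Zariski open \cite{Field}. It follows that $\Omega$ is open and of full measure for every $d\ge2$, because any dense subgroup contains a pair from this open set. The set $\Omega$ is $\Lambda$-invariant, since $K$ has no proper closed subgroup of finite index. The action on $\Omega$ is free: if $(z,\alpha)$ fixes a point of $\Omega$, then $\alpha$ is trivial on $K/Z$, so $\alpha=1$ and $z=1$.

\begin{lemma}\label{equiv}
If $\xi\colon K^d\to\fk$ is continuous, $\Lambda$-equivariant and zero outside $\Omega$, then $\exp\xi$ is a uniform limit of word maps.
\end{lemma}

\begin{proof}
Embed $K$ into some $U(n)$, and apply Theorem \ref{sw} to $G=\F_d$ and $X=K^d$. We check compatibility at $x,y\in K^d$. If neither point is in $\Omega$, both values of $\xi$ vanish. So assume that $x\in\Omega$. The Lie algebra $\fh\subset\fk\oplus\fk$ of $H(\rho_x\oplus\rho_y)$ projects onto the first summand, and hence meets it in $\fk$ or in $0$.

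In the first case, $\fs(\rho_x\oplus\rho_y)=\fk\oplus\fs(\rho_y)$. This contains $\xi(x)\oplus\xi(y)$, because either $\xi(y)=0$ or $\fs(\rho_y)=\fk$. In the second case, counting dimensions shows that $\fh$ is the graph of an automorphism $\alpha$ of $\fk$. Each pair $(x_i,y_i)$ normalizes $\fh$, so $\Ad y_i=\Ad\alpha(x_i)$. Thus $y=(z,\alpha)x$ for some $z\in Z^d$. Then $\xi(y)=\alpha(\xi(x))$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{words}]
In each part, the stated conditions hold for words and pass to limits. We prove that they are sufficient, using an $\Aut(K)$-invariant Riemannian metric on $K$.

(1) Let $Y$ be closed, connected and invariant, with $1\in Y$, and let $\varepsilon>0$. The open $\varepsilon$-neighbourhood of $Y$ is path connected. So it contains a path $\gamma\colon[0,1]\to K$ that starts at $1$ and visits an $\varepsilon$-net of $Y$. For large $r$, the formula $\eta_i(t)=\log\bigl(\gamma(\frac{i-1}rt)^{-1}\gamma(\frac irt)\bigr)$ defines continuous paths in $\fk$ with $\eta_i(0)=0$ and $\gamma=\exp\eta_1\cdots\exp\eta_r$.

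By the slice theorem, $\Omega$ contains a tube $\Lambda\cdot B\cong\Lambda\times B$, where $B$ is a closed ball of dimension $(d-1)\dim K>0$. Choose a continuous surjection $\tau\colon B\to[0,1]$ that vanishes on $\partial B$. Put $\xi_i(\lambda b)=\lambda\,\eta_i(\tau(b))$ on the tube, and $\xi_i=0$ elsewhere. By Lemma \ref{equiv}, the map $\exp\xi_1\cdots\exp\xi_r$ is a uniform limit of word maps. Its image is $\Aut(K)\cdot\gamma([0,1])$, which has Hausdorff distance at most $\varepsilon$ from $Y$.

(2) and (3). Choose a Borel transversal $\Sigma$ for the action of $\Lambda$ on $\Omega$. Under $\Omega\cong\Lambda\times\Sigma$, Haar measure becomes the product of the Haar measure of $\Lambda$ with a probability measure on $\Sigma$. The latter has no atoms, because the orbits are null sets.

Let $f\colon\Omega\to K$ be Borel and $\Lambda$-equivariant. Choose a bounded Borel logarithm of $f$ on $\Sigma$, and extend it to an equivariant map $\xi_0\colon\Omega\to\fk$. Approximate $\xi_0$ in $L^1$ by continuous maps with compact support in $\Omega$, and average them over $\Lambda$. The averages still approximate $\xi_0$, and they satisfy the hypotheses of Lemma \ref{equiv}. Hence $f$ is a limit of word maps in measure, and almost everywhere along a subsequence.

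If $Z$ is trivial, Fubini's theorem shows that a map as in (3) agrees almost everywhere with such an $f$. This proves (3). For (2), let $\nu$ be an invariant probability measure on $K$, and choose a Borel map $\Sigma\to K$ with distribution $\nu$. Its equivariant extension $f$ again has distribution $\nu$, so $\nu$ is a weak limit of word measures.
\end{proof}

\section{Chu duality}

The Chu dual $G^{xx}$ \cite{Chu} consists of the families of continuous maps $\mu\colon X_n\to U(n)$, $n\geq 1$, that respect direct sums, tensor products and unitary equivalence. It carries the topology of uniform convergence on each $X_n$. By Tannaka duality for $bG$, every such $\mu$ is evaluation at a point of $bG$, so each $\mu|_{X_n}$ is admissible. The closure $\overline G$ of the image of $G$ in $G^{xx}$ is the set of limits of strongly Bohr convergent sequences.

Chu duality asks that $G\to G^{xx}$ be an isomorphism of topological groups. Thom showed that it fails for all finitely generated groups that are not virtually abelian \cite[Section 4]{Thom}. Our results show that, after taking the closure, it holds up to a totally disconnected coset space.

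\begin{corollary}\label{chu}
Let $G$ be any discrete group.
\begin{enumerate}[\rm(1)]
\item An element $\mu\in G^{xx}$ lies in $\overline G$ if and only if each $\mu|_{X_n}$ is homotopic through admissible maps to some $\hat g$.
\item The group $\overline G$ is an intersection of open subgroups of $G^{xx}$. In particular, it contains the identity component $(G^{xx})^\circ$.
\item For each $\rho$, evaluation at $\rho$ maps $(G^{xx})^\circ$ onto $S(\rho)$. So $G^{xx}$ is totally disconnected if and only if every finite-dimensional unitary representation of $G$ has virtually abelian image.
\end{enumerate}
\end{corollary}

\begin{proof}
A diagonal argument shows that $\overline G$ is the intersection of the subgroups $\{\mu\mid\mu|_{X_n}\in\Gamma_n\}$. Hence (1) and (2) follow from Theorem \ref{main}(2). By Proposition \ref{rigid}, the subgroup $\{\mu\mid\mu(\rho)\in S(\rho)\}$ is open, so it contains $(G^{xx})^\circ$. Conversely, the proof of Theorem \ref{main}(3) gives a continuous one-parameter subgroup $t\mapsto(\exp t\xi_k)_k$ of $G^{xx}$ whose value at $t=1$ sends $\rho$ to any prescribed $s\in S(\rho)$.
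\end{proof}

The simplest statement one could hope for is $\overline G=G^{xx}$. It is false.

\begin{proposition}\label{notdense}
There is a countable group $G$ which embeds as a discrete, closed and proper subgroup of $G^{xx}$.
\end{proposition}

\begin{proof}
Let $E$ be the set of edges of the square grid $\Z^2$, each edge $\epsilon$ being oriented from $\epsilon^-$ to $\epsilon^+$. We use the construction of Section \ref{nofree}. Let $U=V=\F_3^{(E)}$, let $W$ be the space of finitely supported functions $\Z^2\to\F_3$ with sum zero, and let
\[
B(a,b)=\sum_{\epsilon\in E}a_\epsilon b_\epsilon(\delta_{\epsilon^+}-\delta_{\epsilon^-}),\qquad G=G(B).
\]
For a vertex $v$, record $c(v)$ and the coordinates $a_\epsilon,b_\epsilon$ of the four edges at $v$. This defines a homomorphism $\pi_v$ to a group of order $3^9$. The $\pi_v$ separate points, so $G$ is discrete and closed in $G^{xx}$ by \eqref{gap}.

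Put $x_\epsilon=(\delta_\epsilon,0,0)$, $y_\epsilon=(0,\delta_\epsilon,0)$ and $z_v=(0,0,\delta_0-\delta_v)$. Then $[x_\epsilon,y_\epsilon]=z_{\epsilon^-}z_{\epsilon^+}^{-1}$, while $[x_\epsilon,y_{\epsilon'}]=e$ for $\epsilon\ne\epsilon'$. Let $\rho\in X_n$. The edges with $\rho([x_\epsilon,y_\epsilon])\ne1$ have pairwise different values $\rho(y_\epsilon)$, so there are at most $3^n$ of them. By the isoperimetric inequality, deleting $3^n$ edges from the grid leaves one infinite component and at most $b(n)$ other vertices, for some $b(n)$. Hence $\rho(z_v)$ has the same value $\mu(\rho)$ for all but $b(n)$ vertices $v$.

Clearly $\mu$ respects direct sums, tensor products and equivalence. If $F$ is a fixed set of $2b(n)+1$ vertices, then
\[
\|\mu(\rho)-\mu(\rho')\|\le\max_{v\in F}\|\rho(z_v)-\rho'(z_v)\|\qquad\text{for all }\rho,\rho'\in X_n.
\]
So $\mu$ is continuous, and $\mu\in G^{xx}$. If $\mu=\hat g$, then applying all the $\pi_v$ gives $g=(0,0,\delta_0)$. This is impossible, because $\delta_0\notin W$.
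\end{proof}

\begin{remark}
The group in Proposition \ref{notdense} is not finitely generated. We do not know whether $\overline G=G^{xx}$ for finitely generated groups, or even for $G=\F_2$. By Corollary \ref{chu}(1), this is now a question about homotopy classes only.
\end{remark}

\end{document}
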